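\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bu{{\bf u}}

\title{Neutrino mass hierarchy, inelasticity and direction of cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measuring the inelasticity $y$ of atmospheric $\nu_\mu$ events is expected to
raise the significance of the mass hierarchy by $20-50\%$. We treat the problem
analytically, including the kinematic smearing, and obtain two improvements.
First, we construct event weights which cancel exactly any uncertainty that acts
in the same way on the $\nu$ and $\bar\nu$ fluxes at the detector. This holds for
three flavors, any density profile and any cross-sections. Second, we show that
the best linear estimator of the neutrino direction is
${\bf p}_\mu+\eta\,{\bf p}_h$, where ${\bf p}_h$ is the cascade momentum. For
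angular errors falling as $1/\sqrt{E}$ the weight $\eta$ is a constant, and the
smearing equals that of a muon with the smaller inelasticity $(1-\eta)y$.
In a solvable model, at fixed oscillation parameters, the gain in significance
grows from $12\%$ (inelasticity alone) to $38-55\%$ for a resolution of
$19^\circ-14^\circ$ on a 5 GeV cascade. With parameter degeneracy we estimate a
gain of $65-85\%$ instead of $33\%$. These numbers are not detector forecasts.
\end{abstract}

\section{Introduction}

Global oscillation data now prefer the normal hierarchy (NH) to the inverted one
(IH) at a nominal $3.8\sigma$ \cite{global}. Much of this preference comes from
comparing the values of $\Delta m^2_{31}$ found in different experiments
\cite{global,machado}. A test which rests on the matter effect, and is insensitive
to this splitting, is therefore still needed.

Large under ice (water) detectors of atmospheric neutrinos observe the matter
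effect \cite{ARS}. Their $\nu_\mu$ signal is weakened by (i) cancellation between
$\nu$ and $\bar\nu$, (ii) the angle between the neutrino and the muon, and (iii)
degeneracy with other parameters. Ribordy and Smirnov \cite{RS} showed that the
inelasticity helps with all three. In the review \cite{review} the overall gain is
$20-50\%$, of which a factor $1.1-1.2$ is due to $\nu-\bar\nu$ separation. Later
studies found a gain of up to $40\%$ for PINGU \cite{GH}, and an increase from
$7\sigma$ to $8.4\sigma$ for the IceCube Upgrade combined with ORCA \cite{giner}.
IceCube has tested the method with realistic reconstruction \cite{IC}.

The limitation, noticed in \cite{RS}, is that $\nu$ and $\bar\nu$ differ most at
large $y$, where the muon points worst. In these events, however, the cascade
carries most of the energy. Its direction was not combined with the muon direction
in \cite{RS,GH}. Its use was suggested in \cite{review}, and muon and neutrino
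reconstructions with assumed resolutions were compared in \cite{BS}. KM3NeT
\cite{intrinsic} studied ways to combine the two directions and pointed out that
the cascade should get a reduced weight, but left the optimization open.

We solve this optimization and compute its effect on the hierarchy.
In sec.~\ref{multi} the significance is reduced to one $2\times2$ matrix per
multipole. In sec.~\ref{deg} we isolate the part which is free of degeneracy.
The cascade direction is included in sec.~\ref{dir}, and the gain is evaluated in
sec.~\ref{gain}. Sec.~\ref{limits} lists the limitations and sec.~\ref{conc}
contains the conclusions.

\section{Smearing and multipoles}
\label{multi}

Let $\Phi(\bu)$ and $\bar\Phi(\bu)$ be the $\nu_\mu$ and $\bar\nu_\mu$ fluxes at
the detector, multiplied by the exposure. We suppress the neutrino energy $E$. The
fluxes depend on the direction $\bu$ through the zenith angle $\theta_z$, and
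$\int d\bu=1$. Fix a number $\xi>0$ (in practice, the ratio of the original
$\bar\nu_\mu$ and $\nu_\mu$ fluxes). Define the {\it even} flux $G$ and the
{\it odd} flux $H$ by
\be
\Phi=G+H,\qquad \bar\Phi=\xi\,(G-H).
\ee
Let NH be true, and let $g=G^{IH}-G^{NH}$, $h=H^{IH}-H^{NH}$, where the IH fluxes
are computed with any fit parameters.

No approximation is involved in these definitions. Their meaning is simplest when
the 1-2 splitting is neglected and the original $\bar\nu/\nu$ ratio equals $\xi$
for both flavors and all directions. Inversion of the hierarchy then exchanges the
$\nu$ and $\bar\nu$ probabilities, so at equal parameters $g=0$ and $h=-2H^{NH}$.
The vacuum oscillation pattern is even.

An event has a reconstructed direction $\bu'$ and inelasticity $y=E_h/E$. We assume
that the detector response is isotropic. The density of events is then
\be
N(\bu',y)=\int d\bu\,\left[k(\bu\cdot\bu',y)\,\Phi(\bu)
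+\bar k(\bu\cdot\bu',y)\,\bar\Phi(\bu)\right].
\ee
The kernels $k,\bar k\ge0$ contain the cross-sections, the efficiency, the kinematic
smearing and the errors in direction and in $y$. Introduce
\be
K_\ell(y)=\int d\bu\;k\,P_\ell(\bu\cdot\bu'),\qquad
K^\pm_\ell=K_\ell\pm\xi\bar K_\ell,\qquad \sigma_\pm(y)=K_0^\pm(y),
\ee
with $\bar K_\ell$ defined in the same way. Expand the fluxes in the orthonormal
functions $Y_\ell=\sqrt{2\ell+1}\,P_\ell(\cos\theta_z)$. By the addition theorem
(the Funk--Hecke formula), smearing does not mix multipoles:
\be
N(\bu',y)=\sum_\ell\left[K^+_\ell(y)\,G_\ell+K^-_\ell(y)\,H_\ell\right]Y_\ell(\bu').
\label{rate}
\ee

We use the significance (distinguishability) of \cite{ARS,review},
\be
S^2=\int dE\,dy\,d\bu'\;\frac{(N^{IH}-N^{NH})^2}{N^{NH}} .
\label{S}
\ee
Replace the denominator by $\Phi_0\,\sigma_+(y)$, the density produced by an
isotropic even flux $\Phi_0(E)$. Then (\ref{rate}) and orthonormality give
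\be
S^2=\int\frac{dE}{\Phi_0}\sum_\ell\left[M_\ell^{++}g_\ell^2
+2M_\ell^{+-}g_\ell h_\ell+M_\ell^{--}h_\ell^2\right],
\qquad
M_\ell^{ij}=\int dy\,\frac{K^i_\ell K^j_\ell}{\sigma_+}.
\label{M}
\ee
If $y$ is not measured, the density is integrated over $y$ before squaring, and the
matrix becomes
\be
M_{\ell,int}^{ij}=\frac{\int dy\,K^i_\ell\;\int dy\,K^j_\ell}{\int dy\,\sigma_+}.
\label{Mint}
\ee

Eq.~(\ref{M}) can be used in two ways.

1) Let $\Phi_{max}(E)$ be an upper limit on $\Phi$ and $\bar\Phi/\xi$ over all
directions. By unitarity it is enough that it bounds the corresponding original
fluxes of each flavor. Then
\be
N\le\Phi_{max}\,\sigma_+ ,
\label{major}
\ee
so (\ref{M}) with $\Phi_0=\Phi_{max}$ is a strict lower bound on (\ref{S}).

2) With $\Phi_0$ equal to a typical oscillated flux, (\ref{M}) is an approximation
which neglects the zenith dependence of the statistical errors. We use it only in
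sec.~\ref{gain}.

\section{Significance free of degeneracy}
\label{deg}

The matrix (\ref{Mint}) has rank one. Whenever $\int dy\,K^+_\ell\neq0$, the even
distortion $g_\ell=-h_\ell\int dy\,K^-_\ell/\int dy\,K^+_\ell$ erases the signal in
that multipole. It was remarked in \cite{RS} that $y$ should help here, since
parameter errors affect $\nu$ and $\bar\nu$ almost equally. The obstacle is that
smearing depends on $y$, so an even distortion also changes the $y$-distribution in
a given zenith bin. In a single multipole, however, this change has the known shape
$K_\ell^+(y)$ and can be projected out.

For multipoles with $M_\ell^{++}>0$ (any others are dropped) define
\be
\gamma_\ell=\frac{M_\ell^{+-}}{M_\ell^{++}},\qquad
D_\ell=M_\ell^{--}-\frac{(M_\ell^{+-})^2}{M_\ell^{++}} .
\ee
Give each event the weight
\be
W(E,\bu',y)=\sum_\ell t_\ell(E)\,
\frac{K^-_\ell(y)-\gamma_\ell K^+_\ell(y)}{\sigma_+(y)}\,Y_\ell(\bu'),
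\label{W}
\ee
where the $t_\ell$ are free, and let $Q$ be the sum of the weights of all events.
Projections of this type are standard in statistics and underlie the $s$Plot method
\cite{splot}. The new step is to make them in multipole space, where they remain
exact in the presence of smearing.

For Poisson statistics the mean of $Q$ is $\int WN$ and its variance is
$\int W^2N$. Insert (\ref{rate}) in the mean. The coefficient of $G_\ell$ is
$t_\ell(M_\ell^{+-}-\gamma_\ell M_\ell^{++})=0$, and that of $H_\ell$ is
$t_\ell D_\ell$. In the variance use (\ref{major}) and
$\int dy\,(K_\ell^--\gamma_\ell K_\ell^+)^2/\sigma_+=D_\ell$. This gives
\be
\langle Q\rangle=\int dE\sum_\ell t_\ell D_\ell H_\ell,\qquad
{\rm Var}\,Q\le\int dE\,\Phi_{max}\sum_\ell t_\ell^2D_\ell .
\label{Q}
\ee
The even flux has dropped out of the mean, whatever its size and shape.

By the Cauchy--Schwarz inequality,
$S^2\ge(\langle Q\rangle^{IH}-\langle Q\rangle^{NH})^2/{\rm Var}\,Q$. Choosing
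$t_\ell=h_\ell/\Phi_{max}$ we obtain, for the exact significance (\ref{S}),
\be
S^2\ \ge\ \|h\|^2\equiv\int\frac{dE}{\Phi_{max}}\sum_\ell D_\ell\,h_\ell^2
\qquad\mbox{for every } g .
\label{floor}
\ee
This result has two consequences.

1) A fit can lower the bound only by changing the odd flux. If $h=h^{nom}+\delta h$,
where $h^{nom}$ is the nominal signal, then $S\ge\|h^{nom}\|-\|\delta h\|$. An error
in $\Delta m^2_{31}$, $\theta_{23}$ or the common flux enters only through the change
it makes in the odd signal itself. Its effect on the much larger even pattern is
irrelevant. In particular, even systematic errors do not stop the bound from growing
as the square root of the exposure.

2) No multipole is lost: $D_\ell>0$ for all $\ell$ in the parton model with an
isoscalar target and measured $y$. With $z\equiv1-y$ we have there
\be
K_\ell\propto\int dx\,x\,(q+z^2\bar q)\,T_\ell,\qquad
\bar K_\ell\propto\int dx\,x\,(\bar q+z^2q)\,T_\ell ,
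\ee
where $T_\ell(x,y)$ is the mean of $P_\ell(\bu\cdot\bu')$ at given $x$ and $y$. We
assume that $T_\ell$ is continuous and that its value at $y=0$, which does not depend
on $x$, is not zero. If $D_\ell=0$, then $K_\ell^-=\gamma_\ell K_\ell^+$, so $K_\ell$
and $\bar K_\ell$ are proportional. They coincide at $y=0$, and hence must be equal.
But their difference, $(1-z^2)\int dx\,x(q-\bar q)T_\ell$, is not zero at small $y>0$,
because valence quarks carry momentum.

The difference $K_\ell-\bar K_\ell$ would be largest at large $y$, were it not for
the suppression by $T_\ell$. We now reduce this suppression.

\section{Direction of cascades}
\label{dir}

We work at small angles, neglecting $m_\mu$ against $E_\mu$ and $xm_N$ against $E_h$.
With respect to the neutrino direction, the muon and the cascade have opposite
transverse momenta $\pm{\bf p}_T$. The scattering angle obeys
$\sin^2(\beta/2)=xym_N/2E_\mu$, so $p_T^2=2x\,m_NE\,yz$. Each component of
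${\bf p}_T$ therefore has variance $x_0m_NE\,yz$, where $x_0=\langle x\rangle$. We
take $x_0=0.3$ \cite{RS}, independent of $y$ and the same for $\nu$ and $\bar\nu$.

Let the errors of the measured directions be unbiased and uncorrelated with each other
and with ${\bf p}_T$. Let their widths in each projection be
\be
\sigma_\mu=a\sqrt{m_N/E_\mu},\qquad \sigma_h=b\sqrt{m_N/E_h},\qquad b\ge a .
\label{res}
\ee
The corresponding errors ${\bf e}_\mu$, ${\bf e}_h$ of the transverse momenta have
variances $a^2m_NEz$ and $b^2m_NEy$.

Any weighted mean of the two measured directions can be written as the direction of
\be
{\bf p}_\mu+\eta\,{\bf p}_h .
\label{est}
\ee
Here $\eta=0$ is the muon direction and $\eta=1$ is plain momentum conservation. The
angular error of (\ref{est}) equals
$[(1-\eta){\bf p}_T+{\bf e}_\mu+\eta{\bf e}_h]/[E(z+\eta y)]$. Its variance in each
projection is
\be
\tau=\frac{m_N}{E}\;\frac{(1-\eta)^2x_0\,yz+a^2z+\eta^2b^2y}{(z+\eta y)^2},
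\label{tau}
\ee
and
\be
\frac{\partial\tau}{\partial\eta}=\frac{2m_N}{E}\;
\frac{yz\,[\eta(x_0+b^2)-(x_0+a^2)]}{(z+\eta y)^3}.
\ee
Thus the optimal weight depends neither on the energy nor on the inelasticity:
\be
\eta=\frac{x_0+a^2}{x_0+b^2}.
\label{eta}
\ee

Put $y'=(1-\eta)y$, so that $z+\eta y=1-y'$. According to (\ref{eta}),
$\eta b^2=(1-\eta)x_0+a^2$. The numerator in (\ref{tau}) then becomes
$(1-y')(a^2+x_0y')$, and
\be
\tau=\frac{m_N}{E}\,\frac{a^2+x_0y'}{1-y'}
=\frac{m_N}{E}\left[a^2+(x_0+a^2)\frac{y'}{1-y'}\right].
\label{rule}
\ee
For the muon alone, (\ref{tau}) gives the same expression with $y$ in place of $y'$.
So {\it an event keeps the $\nu-\bar\nu$ separation of its actual inelasticity $y$, but
is smeared as if the inelasticity were $(1-\eta)y$}. The smearing now stays finite at
$y\to1$. Only second moments were used, so (\ref{eta}) and (\ref{rule}) hold for any
shape of the $x$-distribution and of the errors.

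To get the full kernels we specify a model: Gaussian errors and an $x$-distribution
$\propto e^{-x/x_0}$. Then ${\bf p}_T$ is Gaussian, and so is the angular error. At the
optimum this error is uncorrelated with the difference of the two measured directions,
and hence independent of it. No other use of the two directions can therefore do better.
For a narrow Gaussian,
$\langle P_\ell\rangle=e^{-\ell(\ell+1)\tau/2}$, and (\ref{M}) becomes
\be
M_\ell^{ij}=e^{-\ell(\ell+1)a^2m_N/E}\int_0^1dy\,\frac{\sigma_i\sigma_j}{\sigma_+}\,
\exp\left[-\frac{2\lambda\,(1-\eta)y}{1-(1-\eta)y}\right],
\qquad
\lambda\equiv\ell(\ell+1)\,\frac{(x_0+a^2)\,m_N}{2E}.
\label{Mmodel}
\ee
The prefactor is common to all analyses of a given multipole, and we omit it.

In this model the cascade direction can only help, for any signal and any set of fit
parameters. Indeed, adding Gaussian noise to the direction (\ref{est}) reproduces the
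muon-only sample.

\section{Gain in significance}
\label{gain}

We take $d\sigma/dy\propto0.72+0.06z^2$ and $d\bar\sigma/dy\propto0.09+0.69z^2$ from
\cite{RS}, and $\xi=0.8$. Then
\be
\sigma_+=0.792+0.612z^2,\qquad \sigma_-=0.648-0.492z^2 .
\ee
The reference analysis uses the energy and the muon direction only. Since
$\int_0^1dz\,z^ne^{-\lambda y/z}=e^\lambda E_{n+2}(\lambda)$, where $E_n$ is the
exponential integral, eq.~(\ref{Mint}) gives
\be
M_{int}^{--}=e^{2\lambda}\,[0.648E_2(\lambda)-0.492E_4(\lambda)]^2/0.996 .
\ee
For an odd signal we define
\be
R=\sqrt{M^{--}/M^{--}_{int}},\qquad \rho=\sqrt{D/M^{--}_{int}} .
\ee
Here $R$ is the gain at fixed parameters. The quantity $\rho$ is the significance which
survives an arbitrary even distortion, in units of the undistorted reference
significance.

All numbers below were evaluated by hand. Table~\ref{t1} uses the exponential integrals
and Simpson's rule with step 0.1 in $y$.

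\begin{table}[ht]
\centering
\begin{tabular}{ll|ccccccc}
\multicolumn{2}{l|}{$\lambda$} & 0 & 1/8 & 1/4 & 1/2 & 1 & 2 & 4\\ \hline
\multicolumn{2}{l|}{$M_{int}^{--}$}
 & 0.235 & 0.119 & 0.0809 & 0.0464 & 0.0215 & 0.0079 & 0.0023\\ \hline
$R$ & $\eta=0$   & 1.11 & 1.09 & 1.10 & 1.12 & 1.16 & 1.25 & 1.44\\
    & $\eta=1/3$ & 1.11 & 1.39 & 1.51 & 1.65 & 1.77 & 1.91 & 2.12\\
    & $\eta=1/2$ & 1.11 & 1.45 & 1.65 & 1.92 & 2.25 & 2.55 & 2.85\\ \hline
$\rho$ & $\eta=0$   & 0.47 & 0.48 & 0.49 & 0.50 & 0.50 & 0.49 & 0.47\\
       & $\eta=1/3$ & 0.47 & 0.61 & 0.68 & 0.76 & 0.83 & 0.87 & 0.86\\
       & $\eta=1/2$ & 0.47 & 0.63 & 0.73 & 0.88 & 1.06 & 1.22 & 1.28
\end{tabular}
\caption{Gain $R$ and degeneracy-free part $\rho$ for a single multipole. The rows
$\eta=0$ correspond to the inelasticity alone.}
\label{t1}
\end{table}

For $a=0$, the weights $\eta=1/3$ and $1/2$ correspond to $b=44^\circ$ and $31^\circ$.
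This means $\sigma_h=19^\circ$ and $14^\circ$ at $E_h=5$ GeV. For $a=20^\circ$, the muon
resolution used in \cite{review}, the same weights are reached at $b=56^\circ$ and
$42^\circ$.

With the inelasticity alone $R\approx1.1-1.2$ for $\lambda\le1$, in line with
\cite{review}, and $\rho$ stays near $1/2$. With the cascade direction both grow quickly
with $\lambda$.

The total gain depends on how the signal is distributed over multipoles. We compute this
for a uniform Earth, neglecting the 1-2 splitting. Let $c=|\cos\theta_z|$,
$\kappa=\Delta m^2_{31}R_\oplus/E$ and $U=2VR_\oplus$, where $V$ is the matter potential.
The two eigenstates of the $\nu_e-\nu_\tau'$ system acquire the phases $\phi_\pm c$ and
contain the fractions $p_\pm$ of $\nu_\tau'$:
\be
\phi_\pm=\frac{\kappa+U\pm\omega}{2},\qquad
p_\pm=\frac12\left(1\pm\frac{\kappa\cos2\theta_{13}-U}{\omega}\right),\qquad
\omega^2=\kappa^2-2\kappa U\cos2\theta_{13}+U^2 .
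\ee
The $\nu_\tau'$ survival amplitude is $A=p_+e^{-i\phi_+c}+p_-e^{-i\phi_-c}$. For
$\theta_{23}=45^\circ$ we have $P_{\mu\mu}=|1+A|^2/4$ and $P_{e\mu}=(1-|A|^2)/2$. With
the flavor ratio $r=\Phi_\mu^0/\Phi_e^0$, the original $\nu_\mu$ flux is multiplied by
\be
F=P_{\mu\mu}+\frac{P_{e\mu}}{r}
=\frac12+\frac12\sum_\pm p_\pm\cos\phi_\pm c
-\left(\frac12-\frac1r\right)p_+p_-\,(1-\cos\omega c).
\label{F}
\ee
The antineutrino factor $\bar F$ follows from $U\to-U$. For isotropic original fluxes,
$g=0$ and $h\propto\bar F-F$.

We continue $h$ symmetrically to the upper hemisphere. The signal vanishes at the horizon,
so the two copies overlap little and the doubling cancels in ratios. Only even $\ell$ then
appear, and for them $\int_0^1dc\,P_\ell(c)\cos\phi c=(-1)^{\ell/2}j_\ell(\phi)$. Hence
$h_\ell^2\propto X_\ell\equiv(2\ell+1)(f_\ell-\bar f_\ell)^2$, where
\be
f_\ell=\frac12\sum_\pm p_\pm\,j_\ell(\phi_\pm)
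+\left(\frac12-\frac1r\right)p_+p_-\,[\,j_\ell(\omega)-\delta_{\ell0}\,].
\label{fl}
\ee

We use $\Delta m^2_{31}=2.5\cdot10^{-3}$ eV$^2$ (so $\kappa=80.7\,{\rm GeV}/E$),
$\cos2\theta_{13}=0.956$, $U=11.5$ (density $4.7$ g/cm$^3$), $r=5$ and $a=0$. Then
$\lambda=\ell(\ell+1)\kappa/574$. For a flux $\propto E^{-3}$, a cross-section
$\propto E$ and a constant volume, events are distributed uniformly in $\kappa$. We
therefore give equal weights to the points $\kappa=6,9,\dots,18$, which represent the
range $E=(4-18)$ GeV. The results are in Table~\ref{t2}. The matrices were interpolated
logarithmically in $\lambda$, with an estimated error of a few percent in the sums.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|rrrrrrrr|cccc}
 & \multicolumn{8}{c|}{$10^3X_\ell$}
 & \multicolumn{4}{c}{$10^3\sum_\ell X_\ell M_\ell^{--}$}\\
$\kappa$ & $\ell=0$ & 2 & 4 & 6 & 8 & 10 & 12 & 14
 & ref. & $\eta=0$ & $1/3$ & $1/2$\\ \hline
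6  & 0.4 & 1.0 & 0.0  & 0.4  & 0.0  & 0.0  & 0.0 & 0.0 & 0.27 & 0.33 & 0.43 & 0.46\\
9  & 0.5 & 1.3 & 11.4 & 0.1  & 2.9  & 0.0  & 0.1 & 0.0 & 1.12 & 1.37 & 2.52 & 3.11\\
12 & 2.8 & 0.2 & 0.5  & 22.8 & 1.9  & 6.0  & 0.0 & 0.3 & 1.35 & 1.72 & 2.91 & 4.10\\
15 & 9.7 & 9.8 & 4.6  & 0.9  & 19.8 & 3.1  & 7.3 & 0.1 & 3.75 & 4.64 & 6.28 & 7.37\\
18 & 0.2 & 1.6 & 2.6  & 1.4  & 1.1  & 11.5 & 1.4 & 6.9 & 0.38 & 0.50 & 0.97 & 1.36\\ \hline
sum & & & & & & & & & 6.87 & 8.56 & 13.1 & 16.4
\end{tabular}
\caption{Multipoles of the hierarchy signal, eq.~(\ref{fl}), and contributions to $S^2$
in a common arbitrary normalization.}
\label{t2}
\end{table}

The main features are the following.

1) At fixed parameters the total gain is
\be
R_{tot}=1.12~~(y~\mbox{alone}),\qquad 1.38~~(\eta=1/3),\qquad 1.55~~(\eta=1/2).
\label{Rtot}
\ee
Compared with the analysis that already uses $y$, the cascade direction is worth a factor
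$1.5-1.9$ in exposure.

2) The monopole gives almost half of the reference $S^2$, but its use requires knowledge of
the absolute rate at each energy. Without it the gains are $1.13$, $1.58$ and $1.84$.

3) The same sums with $D_\ell$ in place of $M_\ell^{--}$ give $\rho_{tot}=0.48$, $0.62$ and
$0.69$. For the reference analysis the corresponding number is zero.

4) Suppose that a fit reduces the reference significance by a factor $d$. The bracket in
(\ref{M}) equals $Dh^2+M^{++}\gamma^2(h+g/\gamma)^2$. Assume that the signal is odd, that
the fit varies $g$ within a linear space, and that all multipoles share one value of
$\lambda$. The second term is then proportional to the reference expression with a rescaled
$g$. The fit reduces it by the same factor $d^2$ and leaves the first term unchanged, so the
gain is
\be
R_{deg}=\sqrt{R^2-\rho^2+\rho^2/d^2}.
\label{Rdeg}
\ee
In \cite{review}, without experimental smearing, degeneracy lowers the significance from 6.4
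to 3.6, and the inelasticity brings it back to 4.8. Inserting $d=3.6/6.4$ and the totals above
in (\ref{Rdeg}), we find
\be
R_{deg}\approx1.32~~(y~\mbox{alone}),\qquad 1.65~~(\eta=1/3),\qquad 1.85~~(\eta=1/2),
\label{Rdegnum}
\ee
that is, $S\approx4.8$, $5.9$ and $6.7$. The first value agrees with \cite{review}.

Still, (\ref{Rdegnum}) is only an estimate, since $\lambda$ in fact varies and $d$ is taken
from a different calculation. In our uniform-Earth example the $\Delta m^2_{31}$ degeneracy is
much weaker, because the contributions from the two sides of the resonance largely cancel.

\section{Limitations}
\label{limits}

Eqs.~(\ref{Q}) and (\ref{floor}) are exact for an isotropic detector with known kernels and
measured energy. Eqs.~(\ref{eta}) and (\ref{rule}) need the assumptions stated at the start of
sec.~\ref{dir}. The following points matter for a real experiment.

(i) The weights (\ref{W}) do not remove errors in the $\bar\nu/\nu$ flux ratio, which change
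$H$. Nor do they remove errors in the kernels, or in the relative energy scale of muons and
cascades.

(ii) Sec.~\ref{gain} treats the statistical errors as independent of the zenith angle. For a
pure fringe of visibility $\epsilon$ the correction starts at order $\epsilon^2$, e.g.,
$\langle\sin^2\phi/(1+\epsilon\cos\phi)\rangle=1/(1+\sqrt{1-\epsilon^2})$. We have not bounded
it for the full oscillogram.

(iii) The example omits the core, the 1-2 splitting, backgrounds, and the resolutions in $E$ and
$y$. Energy smearing changes the weights of the multipoles and can lower the total gain.

(iv) The gain relies on identifying muons at large $y$. Applying the cut $y<0.8$ to all analyses
at $\lambda=1/4$ changes $R$ from 1.51 to 1.27 for $\eta=1/3$, and from 1.10 to 1.05 for the
inelasticity alone.

(v) The resolution $b$ is an input, and we do not claim that a particular detector reaches it.
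The gains refer to $\nu_\mu$ events analyzed with the muon direction. Reconstructions trained on
whole events may already contain part of them, so they should not be applied directly to
forecasts such as \cite{giner}.

\section{Conclusion}
\label{conc}

1. Angular smearing and $\nu-\bar\nu$ separation are described together by one $2\times2$ matrix
for each energy and multipole.

2. The weights (\ref{W}) cancel every even distortion of the fluxes exactly, in the presence of
kinematic smearing. They give the lower bound (\ref{floor}) on the significance for three flavors
and any density profile.

3. The best linear estimator of the neutrino direction is ${\bf p}_\mu+\eta{\bf p}_h$, with the
constant weight (\ref{eta}). It replaces $y$ by $(1-\eta)y$ in the smearing and leaves the
$\nu-\bar\nu$ separation intact.

4. In a solvable model the cascade direction raises the gain at fixed parameters from $12\%$ to
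$38-55\%$. The degeneracy-free part grows from 0.48 to $0.62-0.69$ of the reference significance.

5. With the degeneracy quoted in \cite{review} we estimate a gain of $65-85\%$, above the
$20-50\%$ obtained from the inelasticity alone. This estimate should be checked with a detector
simulation.

\end{document}
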